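\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\1}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mext}{\mathcal Mext}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Tri}{\mathbb{T}\mathrm{ri}}
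\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TF}{\mathrm{3F}}

\title{Two signs determine the Mext groups of
\texorpdfstring{$\sVec_\RR$ and $\sVec_\HH$}{sVec(R) and sVec(H)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sanford's theorem that the minimal nondegenerate
extensions of $\sVec_\RR$, and those of $\sVec_\HH$, form a Klein four-group.
Two signs can be read off from a single simple object of a complexified
extension, and we show directly that they define an isomorphism onto
$\{\pm1\}^2$. The list of real forms of the toric code and of the three-fermion
theory, which was an input to the original proof, follows as a corollary.
\end{abstract}

\maketitle

Minimal nondegenerate extensions (MNEs) describe the ways of gauging a symmetry
of a (2+1)-dimensional topological phase. An MNE of a symmetric fusion category
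$\E$ is a fully faithful braided functor $\E\hookrightarrow\C$ into a braided
fusion category, subject to two conditions. \emph{Nondegeneracy} asks that no
simple object other than $\1$ centralize $\C$. \emph{Minimality} asks that every
object centralizing $\E$ belong to $\E$. Two MNEs are equivalent if some braided
equivalence intertwines the embeddings up to monoidal isomorphism.

Over $\CC$, Kitaev \cite{Kit06} found sixteen extensions of the category
$\sVec_\CC$ of super vector spaces, and Lan, Kong, and Wen \cite{LKW17} defined a
group structure on the set $\Mext(\E)$ of equivalence classes. The category
$\sVec_\CC$ has two real forms, $\sVec_\RR$ and $\sVec_\HH$ \cite{JF17}. Their
Mext groups were computed by Sanford \cite[Theorems 4.5 and 4.6]{San26}. We prove
both of his theorems at once, in the following form.

\begin{introthm}
For $\DD=\RR$ and for $\DD=\HH$, the signs $s$ and $w$ of
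Definition~\ref{def:signs} give a group isomorphism
$(s,w):\Mext(\sVec_\DD)\to\{\pm1\}^2$. The classes are represented by the
categories below, with the identity in the column $(+,+)$.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
(s,w) & (+,+) & (+,-) & (-,+) & (-,-)\\\hline\\[-9pt]
\sVec_\RR & \TC_\RR & \TC_\HH^b & \TF_\RR & \TF_\HH\\[2pt]
\sVec_\HH & \TC_\HH^f & \TC_{\Tri} & \TF_\HH & \TF_{\Tri}
\end{array}
\end{equation}
\end{introthm}

The entries are real forms of the toric code $\TC$ and the three-fermion theory
$\TF$. The notation is Sanford's, and is recalled in Section~\ref{sec:vortices}.

The proof in \cite{San26}, which is the only earlier one that we know of, has
three stages. It classifies the real nondegenerate categories of dimension 4,
using the complex classification, Gauss sums, and the cohomological
classification of descent data. It then finds their products by working in the
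Picard groups of $\sVec_\RR$ and $\sVec_\HH$. Lastly, it studies autoequivalences
in order to show that the choice of embedding does not matter.

Our proof needs none of these computations. The signs $s$ and $w$ are attached to
one invertible object, the \emph{vortex}. They are multiplicative because the
product of two vortices is a vortex of the product (Lemma~\ref{lem:hom}). It
therefore suffices to prove uniqueness when both signs are trivial. In that case
the vortex is a real boson, and the tensor product functor identifies the
extension, embedding included, with a fixed model (Lemma~\ref{lem:kernel}).
Descent is needed only to write down examples. We do not revisit the results of
\cite{San26} on Drinfeld centers and Witt groups.

\section{Acknowledgements}

The theorem and the categories in Table \eqref{eq:table} are taken from
\cite{San26}. The sign $s$ equals the central charge used there, and the descent
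data in Proposition~\ref{prop:examples} are those of
\cite[Proposition 3.9]{San26} in a different gauge. Vortices, the grading that
defines them, and the multiplicativity of their spin are familiar from the
sixteen-fold way \cite{Kit06,BGH17}. Physicists know the sign $\eta$ below as the
local $T^2$ eigenvalue, and Proposition~\ref{prop:vortex}(b) is an instance of
their rule for the fusion of an anyon with its time reverse \cite{BBCW19}. The
two cases in the definition of $w$ correspond to symmetry fractionalization on
vortices and to permutation of vortices, both of which appear in the
classification of fermionic phases \cite{ABK21,BCHM22}. The tensorator in
Lemma~\ref{lem:kernel} is due to Joyal and Street \cite{JS93}.

\section{Some facts about braided categories over \texorpdfstring{$\RR$}{R}}

\subsection{Basics}

Our general reference is \cite{EGNO15}. We suppress associators, write $\beta$
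for the braiding, and put $m_{x,y}=\beta_{y,x}\beta_{x,y}$. If $m_{x,z}$ is a
scalar $\lambda$, then the hexagon axioms give
\begin{equation}\label{eq:mono}
m_{x\otimes y,z}=\lambda\,\id_x\otimes m_{y,z},\qquad
m_{x,y\otimes z}=\lambda\,m_{x,y}\otimes\id_z.
\end{equation}
For an invertible object $x$, the map $\beta_{x,x}$ is a scalar $q(x)$. For
invertible $x$ and $y$, the same axioms give
\begin{equation}\label{eq:quad}
q(x\otimes y)=q(x)\,q(y)\,m_{x,y}.
\end{equation}
We call $x$ a \emph{boson} if $q(x)=1$, and a \emph{fermion} if $q(x)=-1$.

Let $\C$ be a braided fusion category over $\RR$ with $\End(\1)=\RR$. (The last
condition is automatic for an extension of $\sVec_\DD$.) Its complexification
$\C_\CC$ is a braided fusion category over $\CC$. The objects are pairs $(X,p)$,
with $X\in\C$ and $p$ an idempotent of $\End(X)\otimes_\RR\CC$, and the morphisms
$(X,p)\to(X',p')$ are the elements of $p'(\Hom(X,X')\otimes_\RR\CC)p$.
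Conjugating scalars defines an involution $x\mapsto\bar x$ on objects and
morphisms. It commutes strictly with $\otimes$, with $\beta$, and with the
complexification of any $\RR$-linear functor.

A simple object $X\in\C$ is called \emph{real}, \emph{quaternionic}, or
\emph{complex} according to whether $\End(X)$ is $\RR$, $\HH$, or $\CC$. These
algebras complexify to $\CC$, $M_2(\CC)$, and $\CC\oplus\CC$. Accordingly, $X$
becomes $x$, $x\oplus x$, or $x\oplus\bar x$ for a simple object $x\in\C_\CC$, to
which we apply the same adjective. We have $\bar x\cong x$ exactly in the first
two cases. Put $\eta(x)=1$ if $x$ is real, and $\eta(x)=-1$ if $x$ is
quaternionic. The usual Frobenius--Schur argument computes this sign.

\begin{lemma}\label{lem:eta}
If $x\in\C_\CC$ is simple and $u:x\to\bar x$ is an isomorphism, then $\bar uu$ is
a real scalar of sign $\eta(x)$. In particular, $\eta$ is multiplicative on
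self-conjugate invertible objects.
\end{lemma}

\begin{proof}
Rescaling $u$ by $\lambda$ multiplies $\bar uu$ by $|\lambda|^2$, so it is enough
to test one $u$ on one object in the isomorphism class of $x$. If $x=(X,\id)$ is
real, take $u=\id$. If $\End(X)=\HH$, take $x=(X,p)$ with
$p=\frac12(1+i\,\mathbf j)$, where $i\in\CC$ and $\mathbf j,\mathbf k\in\HH$ are
the standard units. Then $\mathbf kp=\bar p\,\mathbf k$, so $u=\mathbf kp$ maps
$x$ to $\bar x$, and $\bar uu=\mathbf k^2p=-\id_x$. For the last claim, use
$u\otimes u'$.
\end{proof}

\subsection{Galois descent}

A \emph{descent datum} on a complex braided fusion category $\M$ consists of a
conjugate-linear braided autoequivalence $T$, with tensorator $J$, and a monoidal
isomorphism $\mu:T^2\to\id$ such that $T(\mu_x)=\mu_{Tx}$. By
\cite[Sections 3.4 and 3.9]{EG12} (see also \cite{HXZ26}), the pairs
$(x,\alpha:Tx\to x)$ with $\alpha\circ T(\alpha)=\mu_x$ form a real braided
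fusion category whose complexification is $\M$, and conjugation corresponds to
$T$. Thus a simple object $x$ is complex when $Tx\not\cong x$. When $Tx=x$, it is
real precisely if $|\alpha|^2=\mu_x$ has a solution, that is, if $\mu_x>0$.

\begin{example}\label{eg:sVec}
Let $f\in\sVec_\CC$ be the odd line, so that $f\otimes f\cong\1$ and $q(f)=-1$.
Let $T$ fix $\1$ and $f$ and conjugate scalars, with $J=1$. The choice $\mu_f=1$
gives $\sVec_\RR$, and the choice $\mu_f=-1$ gives $\sVec_\HH$.
\end{example}

\section{Classification of vortices}\label{sec:vortices}

From now on $\E=\sVec_\DD$, where $\DD$ is $\RR$ or $\HH$. Let
$\E\hookrightarrow\C$ be an MNE. If $x\in\C_\CC$ is simple, then so is
$f\otimes x$, and hence $m_{f,x}$ is a scalar. By \eqref{eq:mono}, these scalars
square to $1$ and multiply under tensor products, so they define a
$\ZZ/2\ZZ$-grading of $\C_\CC$. Since $\bar f\cong f$, the objects $x$ and
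$\bar x$ have the same degree. The grading therefore comes from a grading
$\C=\C_0\oplus\C_1$. Minimality says that $\C_0=\E$, and nondegeneracy forces
$\C_1\neq0$. A \emph{vortex} is a simple object of $\C_\CC$ of degree $1$.

\begin{proposition}\label{prop:vortex}
Let $v$ be a vortex.
\begin{enumerate}
\item[(a)] Up to isomorphism there are exactly two vortices, $v$ and
$f\otimes v$. Moreover, $v\otimes v\cong\1$ and $q(v)=q(f\otimes v)\in\{\pm1\}$.
\item[(b)] If $\DD=\RR$, then $\bar v\cong v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For any vortex $v'$, the nonzero object $v'\otimes v^*$ has degree $0$. It is
thus a sum of copies of $\1$ and $f$, with multiplicities $\dim\Hom(v,v')$ and
$\dim\Hom(f\otimes v,v')$. Hence $v'$ is isomorphic to $v$ or to $f\otimes v$.

Suppose that $f\otimes v\cong v$. Then $v$ is the only vortex, so
$\bar v\cong v\cong v^*$ and $v\otimes v\cong\1\oplus f$. The map $\beta_{v,v}$
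acts on each summand by a nonzero scalar. Both scalars are real, because
conjugation fixes the classes of $v$, $\1$, and $f$. So $m_{v,v}=\beta_{v,v}^2$
has positive eigenvalues, and $m_{f\otimes v,v}=-\id_f\otimes m_{v,v}$ has
negative eigenvalues. This contradicts $f\otimes v\cong v$.

There are therefore two vortices, and $v\otimes v^*\cong\1$. Put $s=q(v)$. By
\eqref{eq:quad}, $q(f\otimes v)=(-1)\cdot s\cdot(-1)=s$. As $\bar v$ is one of
the two vortices, $\bar s=q(\bar v)=s$. The object $v\otimes v$ is $\1$ or $f$,
and $q(v\otimes v)=s^4>0$ excludes $f$. Thus $v\otimes v\cong\1$ and $s^4=1$, so
$s=\pm1$.

(b) Suppose that $\bar v\cong f\otimes v$, so that $\bar v\otimes v\cong f$. The
braiding $u=\beta_{\bar v,v}$ maps $\bar v\otimes v$ to its conjugate, and
\[\bar uu=\beta_{v,\bar v}\,\beta_{\bar v,v}=m_{f\otimes v,v}=-s^2=-1.\]
By Lemma~\ref{lem:eta}, $f$ is quaternionic, and so $\DD=\HH$.
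\end{proof}

\begin{definition}\label{def:signs}
The \emph{signs} of an MNE $\C$ with vortex $v$ are
\[s(\C)=q(v),\qquad
w(\C)=\begin{cases}
\eta(v)&\text{if }\DD=\RR,\\
(-1)^k,\text{ where }\bar v\cong f^{\otimes k}\otimes v,&\text{if }\DD=\HH.
\end{cases}\]
\end{definition}

When $\bar v\cong v$, Lemma~\ref{lem:eta} gives
$\eta(f\otimes v)=\eta(f)\eta(v)$. So the two vortices have the same type if
$\DD=\RR$, while exactly one of them is real if $\DD=\HH$. For either $\DD$, it
follows that
\begin{equation}\label{eq:w}
w(\C)=1\quad\Longleftrightarrow\quad\text{some vortex is real.}
\end{equation}
In particular, both signs depend only on the class of $\C$ in $\Mext(\E)$.

We now write down examples. For $s=\pm1$, let $\M_s$ be the category of
$(\ZZ/2\ZZ)^2$-graded complex vector spaces, with trivial associator. Denote its
simple objects by $f^av^b$, with $a,b\in\{0,1\}$, and braid it by the bicharacter
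\[\beta_{x,y}=(-1)^{aa'+ab'}s^{bb'},\qquad x=f^av^b,\quad y=f^{a'}v^{b'}.\]
Then $q(f)=-1$ and $q(v)=q(fv)=s$, so $\M_{+1}=\TC$ and $\M_{-1}=\TF$.

Real forms of these categories are named after their simple objects. The
subscript is $\RR$ if all of them are real, $\HH$ if two are real and two are
quaternionic, and $\Tri$ if there is one of each of the three types. In
$\TC_\HH^f$ the fermion is quaternionic, and in $\TC_\HH^b$ the two nontrivial
bosons are.

\begin{proposition}\label{prop:examples}
For each $\DD$, every pair of signs is realized by an MNE of the type shown in
Table \eqref{eq:table}.
\end{proposition}

\begin{proof}
The objects $\1$ and $f$ span a copy of $\sVec_\CC$ in $\M_s$, and
$m_{f,v}=m_{f,fv}=-1$. Hence any descent datum on $\M_s$ that restricts to the
one defining $\sVec_\DD$ yields an MNE of $\sVec_\DD$ with first sign $s$.

First let $T$ fix the simple objects, with $J=1$, and let $\mu$ be any character
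of $(\ZZ/2\ZZ)^2$. Taking $\mu_f=1$ and $\mu_v=w$ gives the row of $\sVec_\RR$.
Taking $\mu_f=-1$ and $\mu_v=1$ gives the entries $\TC_\HH^f$ and $\TF_\HH$ in
the row of $\sVec_\HH$.

For the two remaining entries, with $x$ and $y$ as above, set
\[Tx=f^{a+b}v^b,\qquad J_{x,y}=(-1)^{ab'},\qquad \mu_x=(-1)^a\,i^{\,b}.\]
Being a bicharacter, $J$ is a tensorator. The three identities
\begin{align*}
\overline{\beta_{x,y}}\,J_{x,y}&=(-1)^{aa'}s^{bb'}=J_{y,x}\,\beta_{Tx,Ty},\\
\overline{J_{x,y}}\,J_{Tx,Ty}&=(-1)^{bb'}=\mu_x\,\mu_y\,\mu_{x\otimes y}^{-1},\\
\overline{\mu_x}&=(-1)^{a+b}\,i^{\,b}=\mu_{Tx}
\end{align*}
say that $T$ is braided, that $\mu$ is monoidal, and that $T(\mu_x)=\mu_{Tx}$. On
$\sVec_\CC$ we have $J=1$ and $\mu_f=-1$, which is the datum of $\sVec_\HH$.
Since $T$ exchanges the vortices, $w=-1$, and we obtain $\TC_{\Tri}$ and
$\TF_{\Tri}$.
\end{proof}

\section{Classification of Mext groups}

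We recall the group law on $\Mext(\E)$, as defined in \cite[Section 4]{LKW17} and
used over $\RR$ in \cite[Section 4]{San26}. Let $A\in\E\boxtimes\E$ be the
commutative algebra obtained by applying the right adjoint of
$\otimes:\E\boxtimes\E\to\E$ to $\1$. The product $\C\boxdot\C'$ of two MNEs is
the category of local $A$-modules in $\C\boxtimes\C'$, with the induced braiding.
On the centralizer of $A$, the free module functor $\Phi(Z)=Z\otimes A$ is an
$\RR$-linear braided functor with values in $\C\boxdot\C'$. The embedding of $\E$
into the product is $X\mapsto\Phi(X\boxtimes\1)$.

\begin{lemma}\label{lem:hom}
The map $(s,w):\Mext(\E)\to\{\pm1\}^2$ is a homomorphism.
\end{lemma}

\begin{proof}
By adjunction, $A$ complexifies to $(\1\boxtimes\1)\oplus(f\boxtimes f)$. It
follows that $\C_1\boxtimes\C'_1$ centralizes $A$. It also follows that
$\Phi(f\boxtimes f)\cong\1$, so that $\Phi(f\boxtimes\1)\cong\Phi(\1\boxtimes f)$
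is the object $f$ of the product.

Let $v$ and $v'$ be vortices of $\C$ and $\C'$, and put
$v''=\Phi(v\boxtimes v')$. Since $\Phi$ is braided, $v''$ is invertible, with
$m_{f,v''}=m_{f,v}=-1$ and $q(v'')=q(v)q(v')$. Thus $v''$ is a vortex of
$\C\boxdot\C'$, and $s$ is multiplicative.

For $w$, we use that $\Phi$ commutes with conjugation. If $\DD=\RR$, choose
isomorphisms $u:v\to\bar v$ and $u':v'\to\bar v'$. Applying Lemma~\ref{lem:eta}
to $\Phi(u\boxtimes u')$ gives $\eta(v'')=\eta(v)\eta(v')$. If $\DD=\HH$, write
$\bar v\cong f^{\otimes k}\otimes v$ and $\bar v'\cong f^{\otimes k'}\otimes v'$.
Then $\bar v''=\Phi(\bar v\boxtimes\bar v')\cong f^{\otimes(k+k')}\otimes v''$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Any two MNEs of $\E$ with $s=w=1$ are equivalent.
\end{lemma}

\begin{proof}
Let $\iota:\E\hookrightarrow\C$ be such an MNE. By \eqref{eq:w} and
Proposition~\ref{prop:vortex}, there is a real simple object $V\in\C_1$ with
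$V\otimes V\cong\1$ and $\beta_{V,V}=1$. The hexagon for $(V,V,V)$ says that the
associator of this triple is the scalar $\beta_{V,V}^2=1$. Hence $\1$ and $V$
span a copy of the symmetric category $\B=\Rep_\RR(\ZZ/2\ZZ)$. Consider the
functor
\[F:\E\boxtimes\B\to\C,\qquad X\boxtimes U\mapsto\iota(X)\otimes U.\]
As a linear category, $\E\boxtimes\B$ is $\E\oplus\E$. The first summand maps
equivalently onto $\C_0$, and the second onto $\C_0\otimes V=\C_1$. So $F$ is an
equivalence.

In any braided category, the maps $\id_X\otimes\beta_{U,X'}\otimes\id_{U'}$ make
the tensor product into a monoidal functor \cite[Section 5]{JS93}. Together with
the tensorator of $\iota$, they make $F$ a monoidal equivalence whose restriction
to $\E\boxtimes\1$ is the monoidal functor $\iota$. Dropping $\iota$ from the
notation, the hexagons give
\[\beta_{X\otimes U,X'\otimes U'}
=(\id\otimes\beta_{X,U'}\otimes\id)(\beta_{X,X'}\otimes\beta_{U,U'})
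(\id\otimes\beta_{U,X'}\otimes\id).\]
To transport this braiding along $F$, we compose on the right with the inverse
tensorator and on the left with the tensorator
$\id\otimes\beta_{U',X}\otimes\id$. The last factor cancels, and the first
becomes $\id\otimes m_{X,U'}\otimes\id$. For simple $X$ and $U'$, the definition
of $\C_1$ shows that $m_{X,U'}=(-1)^{|X||U'|}$, where $|\cdot|$ is $0$ on the
unit and $1$ on the other simple object. The transported braiding on
$\E\boxtimes\B$ is therefore
\[(-1)^{|X||U'|}\,\beta_{X,X'}\boxtimes\beta_{U,U'}.\]
So $(\C,\iota)$ is equivalent to $\E\boxtimes\B$ with this braiding and the
embedding $X\mapsto X\boxtimes\1$, a model that depends on neither $\C$ nor
$\iota$.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorems 4.5 and 4.6]{San26}}]\label{thm:main}
For $\DD=\RR$ and for $\DD=\HH$, the map $(s,w):\Mext(\sVec_\DD)\to\{\pm1\}^2$ is
a group isomorphism. The classes are represented by the categories in Table
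\eqref{eq:table}, and the identity elements are $\TC_\RR$ and $\TC_\HH^f$,
respectively.
\end{theorem}

\begin{proof}
The map is a homomorphism by Lemma~\ref{lem:hom}, and its kernel has only one
element by Lemma~\ref{lem:kernel}. Proposition~\ref{prop:examples} gives
surjectivity and the representatives.
\end{proof}

The theorem also shows that each name in the table describes only one category.
This recovers \cite[Proposition 3.9]{San26}.

\begin{corollary}
Up to braided equivalence, the real forms of $\TC$ are $\TC_\RR$, $\TC_\HH^b$,
$\TC_\HH^f$, and $\TC_{\Tri}$, and those of $\TF$ are $\TF_\RR$, $\TF_\HH$, and
$\TF_{\Tri}$.
\end{corollary}

\begin{proof}
Both $\TC$ and $\TF$ have an odd number of fermions, so for any real form,
conjugation fixes one of them. Each fixed fermion determines a subcategory that
is a real form of $\sVec_\CC$. This subcategory is $\sVec_\RR$ or $\sVec_\HH$,
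because the underlying tensor category of $\sVec_\CC$ has just two real forms
\cite[Section 3.7]{EG12}, and a braiding is determined by its complexification.
The given form is an MNE of this subcategory, so it occurs in Table
\eqref{eq:table}. The seven names describe mutually exclusive properties. The two
entries named $\TF_\HH$ are equivalent as braided categories, since the one in
the second row contains a real fermion and so occurs in the first row as well.
\end{proof}

\end{document}
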